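\documentclass[10pt]{article}
\usepackage{amssymb, amsfonts, amsthm}
\usepackage[leqno]{amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ho}{\hat{\omega}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\ind}{Ind}

\begin{document}

\title{\textbf{Long-time behavior of the Anomaly flow over Riemann surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fei, Huang and Picard showed that the Anomaly flow on a generalized Calabi-Gray manifold collapses to a canonical metric on the base when the initial curvature is small. We treat all initial data in their ansatz. A single Lipschitz hypersurface separates collapse from finite time singularities. Every solution which exists for all time either collapses, or converges to a possibly degenerate solution of the Hull-Strominger system, or collapses an open part of the base along with the fibers. All three behaviors occur.
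\end{abstract}

\tableofcontents

\section{Introduction}

Let $(\Sigma,\varphi)$ be a vanishing spinorial pair, that is, a compact Riemann surface with a nonconstant holomorphic map $\varphi=(\alpha,\beta,\gamma):\Sigma\to\C\mathbb{P}^1=S^2$ satisfying $\varphi^*\mathcal{O}(2)=K_\Sigma$. The pair carries a canonical metric $\ho$ of unit area, whose Gauss curvature $\kappa\le0$ vanishes exactly on the ramification set $R$ of $\varphi$. For $\alpha'>0$, Fei, Huang and Picard \cite{FHP} introduced the equation
\begin{equation}\label{flow}
\p_t e^f=Lu,\qquad u=e^f+\frac{\alpha'}{2}\kappa e^{-f},\qquad L=\frac12\Delta_{\ho}-\kappa .
\end{equation}
Our aim is to describe its long-time behavior with no assumption on the smooth initial data.

\smallskip
The equation comes from the Anomaly flow
\[
\p_t(\|\Omega\|_\omega\,\omega^2)=i\p\bar\p\omega-\frac{\alpha'}{4}{\rm Tr}\,Rm\wedge Rm
\]
of Phong, Picard and Zhang \cite{PPZ}, whose stationary points solve the Hull-Strominger system. The pair $(\Sigma,\varphi)$ determines a non-K\"ahler Calabi-Yau threefold $p:X\to\Sigma$ with fiber $T^4$, called a generalized Calabi-Gray manifold. The Anomaly flow on $X$ preserves the ansatz $\omega_f=e^{2f}\ho+e^f\omega'$, where $\omega'$ is the K\"ahler form of the flat fibers, and it reduces to (\ref{flow}) after a constant rescaling of time. We take fibers of unit volume and consider the normalized metric
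\[
\tilde\omega=\frac{\omega_f}{\frac1{3!}\int_X\|\Omega\|_{\omega_f}\omega_f^3}=\frac{\omega_f}{\int_\Sigma e^{2f}\ho}.
\]

Let $\eta>\eta_2\ge\cdots$ be the eigenvalues of $L$, let $\ind L$ be the number of positive ones, and let $q_1>0$ be the eigenfunction for $\eta$ with unit $L^2$ norm. Since $\alpha,\beta,\gamma\in\ker L$, we have $\eta_2\ge0$. A solution is \emph{immortal} if it exists for all $t\ge0$. We say that it \emph{collapses} if it is immortal, $\tilde\omega\to p^*(q_1^2\ho)$ smoothly, and $(X,\tilde\omega)\to(\Sigma,q_1^2\ho)$ in the Gromov-Hausdorff sense.

The main theorem of \cite{FHP} states that the flow collapses if initially $|\alpha'Rm(\omega_f)|\ll1$, or more generally if $u\ge0$. It is also shown there that a singularity forms if $\int_\Sigma e^f$ is small. The range in between, which contains the Hull-Strominger solutions of \cite{FHP2}, was left open in \cite[\S5]{FHP}; see also the surveys \cite{Fei,Picard}. To our knowledge it has remained so. General extension criteria for the Anomaly flow, such as \cite{Suan}, assume that $|\alpha'Rm|$ stays small. Our first result locates the transition between the two regimes.

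\begin{thm}\label{threshold}
Let $f_0,f_1\in C^\infty(\Sigma,\rr)$.
\begin{enumerate}
\item[(a)] If the flow starting at $f_0$ is immortal, $f_1\ge f_0$ and $f_1\not\equiv f_0$, then the flow starting at $f_1$ collapses.
\item[(b)] There is a number $s_*=s_*(f_0)$ such that the flow starting at $f_0+s$ collapses if and only if $s>s_*$, and becomes singular in finite time if $s<s_*$. For $s=s_*$, either the flow is immortal or its singularity is confined to the fibers over $R$. Moreover $|s_*(f_0)-s_*(f_1)|\le\sup_\Sigma|f_0-f_1|$.
\end{enumerate}
In particular, the set of collapsing initial data is exactly the interior, for the $C^0$ topology on $C^\infty(\Sigma,\rr)$, of the set of immortal initial data.
\end{thm}

This rests on a classification of all immortal solutions, including those on the threshold. We write $\Phi(v)=\frac12(v+\sqrt{v^2-2\alpha'\kappa})$, so that $e^f=\Phi(u)$.

\begin{thm}\label{classification}
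For every immortal solution, $\mu=\lim_{t\to\infty}t^{-1}\log\int_\Sigma e^f$ exists, and one of the following holds.
\begin{enumerate}
\item[(I)] $\mu=\eta$. The flow collapses, and $\|\tilde\omega-p^*(q_1^2\ho)\|_{C^k}\le C_ke^{-(\eta-\eta_2)t}$ for every $k$. The exponent cannot be improved in general.
\item[(II)] $0<\mu<\eta$. Every sequence of times tending to infinity has a subsequence along which $\tilde\omega\to p^*(U_+^2\ho)$ uniformly, where $U_+=\max(U,0)$ and $U$ is a sign-changing solution of
\begin{equation}\label{profile}
LU=\mu U_+,\qquad \int_\Sigma U_+^2\,\ho=1.
\end{equation}
The convergence is locally smooth over $\{U>0\}$. The Gromov-Hausdorff limit is $(\Sigma,U_+^2\ho)$ with each component of $\{U\le0\}$ contracted to a point. This case requires $\ind L\ge2$. If $\ind L\le3$, there is no need to pass to a subsequence.
\item[(III)] $\mu=0$. Then $e^f\to\Phi(\psi)$ uniformly and exponentially fast, where $\psi$ is the unique element of $\ker L$ such that $e^{f(\cdot,0)}-\Phi(\psi)\perp\ker L$. Necessarily $\psi\ge0$ on $R$. Away from the fibers over $R\cap\{\psi=0\}$, the metrics $\omega_f$ converge locally smoothly to a solution of the Hull-Strominger system.
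\end{enumerate}
\end{thm}

One might expect that an immortal solution which does not approach a stationary point must collapse. This is false.

\begin{thm}\label{example}
For every odd $g\ge3$ there is a vanishing spinorial pair of genus $g$ on which each of (I), (II) and (III) occurs, for every $\alpha'>0$.
\end{thm}

We record two consequences. The first is an explicit criterion which allows $u$ to change sign.

\begin{cor}\label{criterion}
Suppose $u(\cdot,0)\ge\underline u$ for a smooth function $\underline u$ with $L\underline u\ge0$ on $\Sigma$ and $\underline u>0$ on $R$. Then the flow is stationary or collapses.
\end{cor}

Taking $\underline u=u(\cdot,0)$, this covers every $\omega_f$, however large its curvature, for which $i\p\bar\p\omega_f-\frac{\alpha'}4{\rm Tr}\,Rm\wedge Rm=(Lu)\,\ho\wedge\omega'$ is nonnegative. In the second consequence, $V=\int_\Sigma e^f(\alpha,\beta,\gamma)\,\ho$ is the vector which parametrizes the conformally balanced class of $\omega_f$, and $V_0=\int_\Sigma\Phi(0)(\alpha,\beta,\gamma)\,\ho$.

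\begin{cor}\label{indexone}
Suppose that $\ind L=1$ and $\dim\ker L=3$, as for the Schwarz P surface \cite{Ross,KPS}. If $V\ne V_0$, then the flow collapses if and only if it is immortal.
\end{cor}

The main difficulty is that (\ref{flow}) is not uniformly parabolic without a lower bound on $e^f$, and in case (II) the function $u$ is unbounded below. We replace pointwise bounds by two facts: the energy of an immortal solution is controlled by its area, and a corrected Rayleigh quotient is monotone. These adapt Kaplan's eigenfunction method \cite{Kaplan} and the convexity methods of Levine \cite{Levine} and Agmon-Nirenberg \cite{AN}. For threshold solutions of other parabolic equations, see \cite{NST,DM}. Equation (\ref{profile}) is an eigenvalue problem of Fu\v{c}\'ik type, and our construction for case (II) is a parabolic counterpart of the mountain pass in \cite{CFG}.

\smallskip
The paper is organized as follows. In \S\ref{setup} we fix notation and state what we use from \cite{FHP}. The two basic estimates are proved in \S\ref{general}. In \S\ref{arbitrary} we prove Theorems \ref{threshold} and \ref{classification} and the corollaries, and in \S\ref{partial} we prove Theorem \ref{example}. In \S\ref{further} we say what remains open.

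\section{The reduced flow on the base}\label{setup}

\subsection{Setup and notation}

Let $\zeta$ be the stereographic coordinate on $\C\mathbb{P}^1$, and let $\vartheta$ be the holomorphic $1$-form on $\Sigma$ corresponding to the section $\p_\zeta$ of $\mathcal{O}(2)$. Then $\ho$ is the multiple of $(1+|\zeta\circ\varphi|^2)^2\,i\vartheta\wedge\bar\vartheta$ with unit area. The genus $g$ is at least $3$, and $\deg\varphi=g-1$. Integrals and the norms $\|\cdot\|_p$ are taken with respect to $\ho$. We set $v_\pm=\max(\pm v,0)$ and
\[
w=e^f,\qquad a=-\frac{\alpha'}2\kappa\ge0,\qquad Q(v)=\int_\Sigma\Big(-\kappa v^2-\frac12|\nabla v|^2\Big)=\int_\Sigma vLv .
\]
The energy of \cite{FHP} is $-\frac12Q(u)$. We use three results on (\ref{flow}) from \cite{FHP}, namely Theorem 1.4, Proposition 3.3, and Theorem 4.1 with Proposition 4.7.
\begin{enumerate}
\item[(F1)] If $e^{-f}$ is bounded on $\Sigma\times[0,T)$ with $T<\infty$, then the solution extends past $T$.
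\item[(F2)] If $\sup(-\kappa)\,(\int_\Sigma e^{f(\cdot,0)})^2<8\alpha'\pi^2(g-1)^2$, then the solution is not immortal.
\item[(F3)] If $u\ge0$ at some time, then the flow collapses, and for large $t$ we have $e^{-f}\le Ce^{-\eta t}$ and $|\nabla^kf|\le C_k$ for all $k\ge1$.
\end{enumerate}

For any $v\in H^2(\Sigma)$, the identity $\eta\int vq_1=\int q_1Lv$ bounds $\|v_-\|_1$ in terms of $\|v_+\|_1$ and $\|Lv\|_2$. The usual elliptic estimate therefore takes the one-sided form
\begin{equation}\label{elliptic}
\|v\|_\infty+\|v\|_{H^2}\le C(\|Lv\|_2+\|v_+\|_1).
\end{equation}

A solution $U\in H^2$ of (\ref{profile}) with $\mu>0$ will be called a \emph{profile} of rate $\mu$. It is $C^2$ and solves a linear equation with bounded potential, so its zero set has measure zero by unique continuation \cite{FG}. Pairing with $q_1$ gives
\[
(\eta-\mu)\int_\Sigma U_+q_1=\eta\int_\Sigma U_-q_1 .
\]
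Hence either $\mu=\eta$ and $U=q_1$, or $\mu<\eta$ and $U$ changes sign. By (\ref{elliptic}) and the equation, the profiles of rate at least $\mu_0>0$ form a compact subset of $H^2$. Finally, $U$ is determined by $\mu$ and $U_+$, because a nonzero element of $\ker L$ cannot vanish on an open set.

\subsection{A modified equation}

For use in \S\ref{partial}, we allow an extra term in the equation. Fix a smooth nonincreasing function $b$ on $(0,\infty)$ with $b(w)=1/w$ for $w\le\frac12$ and $b(w)=0$ for $w\ge1$. Given $\chi\in C^\infty(\Sigma,[0,1])$, we consider smooth positive solutions of
\begin{equation}\label{modified}
\p_tw=Lu,\qquad u=w-r(x,w),\qquad r(x,w)=\frac{a(x)}{w}+\chi(x)b(w).
\end{equation}
For $\chi=0$ this is (\ref{flow}). The function $u$ satisfies
\begin{equation}\label{flow-u}
\p_tu=D\,Lu,\qquad D=1+\frac a{w^2}-\chi b'(w)\ge1 .
\end{equation}
By standard parabolic theory, solutions exist for a short time and depend continuously on the data. Wherever $w$ stays in a compact subset of $(0,\infty)$, the Krylov-Safonov and Schauder estimates give interior bounds of all orders. By the maximum principle, the condition $u\le0$ is preserved, and so is $u\ge\underline u$ for any time-independent $\underline u$ with $L\underline u\ge0$. The latter applies to nonnegative constants.

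\begin{lem}\label{pointwise}
There is a constant $C_0\ge\max(1,\sup a)$ such that, for all $x\in\Sigma$ and $w>0$,
\[
0\le w-u_+\le C_0,\qquad \Big|\frac uD-w\Big|\le C_0,\qquad \frac{u^2}D\le w^2+C_0,\qquad |\kappa|D\le C_0(1+u^2).
\]
\end{lem}

\begin{proof}
For $w\ge1$ we have
\[
w-u=\frac aw,\qquad \frac uD=w-\frac{2aw}{w^2+a},\qquad \frac{u^2}D=w^2-3a+\frac{4a^2}{w^2+a}.
\]
For $w\le1$ we have $u^2\le CD$, since $b^2\le C(1+|b'|)$. The first three inequalities follow. For the last, $D$ is bounded when $w\ge\frac12$. When $w\le\frac12$ we have $a(D-1)=a(a+\chi)/w^2\le(w-u)^2$.
\end{proof}

\section{General estimates for the evolution equation}\label{general}

In this section $w$ solves (\ref{modified}). We write $Q(t)=Q(u(\cdot,t))$ and $A(t)=\int_\Sigma wq_1$. As in \cite{FHP}, integration by parts gives
\begin{equation}\label{basic}
Q'=2\int_\Sigma D\,(\p_tw)^2\ge2\|Lu\|_2^2,\qquad (e^{-\eta t}A)'=-\eta e^{-\eta t}\int_\Sigma rq_1\le0 .
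\end{equation}

\subsection{A bound for the energy}

\begin{prop}\label{energy-bound}
There is a constant $C$, independent of the solution, such that every immortal solution satisfies $Q(t)\le CA(t)^2$ for all $t$.
\end{prop}

\begin{proof}
Since $A(t+1)>0$, the second identity in (\ref{basic}) bounds the integrals of both $w$ and $r$ over $\Sigma\times[t,t+1]$ by $CA(t)$. Thus
\[
\int_t^{t+1}\|u\|_1\le CA(t).
\]
We may assume $Q(t)>0$. Then $Q>0$ on $[t,t+1]$, so $\|\nabla u\|_2\le C\|u\|_2$ there. The interpolation inequality $\|u\|_2\le\epsilon\|\nabla u\|_2+C_\epsilon\|u\|_1$ now gives $\|u\|_2\le C\|u\|_1$. Hence $Q^2\le\|u\|_2^2\|Lu\|_2^2\le C\|u\|_1^2\,Q'$. By Jensen's inequality,
\[
\frac1{Q(t)}\ge\int_t^{t+1}\frac{Q'}{Q^2}\ge\frac1C\int_t^{t+1}\|u\|_1^{-2}\ge\frac1C\Big(\int_t^{t+1}\|u\|_1\Big)^{-2}\ge\frac1{CA(t)^2}.\qedhere
\]
\end{proof}

\subsection{Singularities with bounded energy}

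\begin{prop}\label{limit}
Let $w$ be a solution on a maximal interval $[0,T)$ with $T<\infty$. Suppose that $Q$ is bounded above. This is the case if $w(\cdot,0)$ is a smooth limit of immortal initial data. Then $u$ is bounded, and as $t\to T$ the function $\log w$ converges smoothly on compact subsets of $\{a+\chi>0\}$. In particular, no such solution exists if $a+\chi>0$ everywhere.
\end{prop}

\begin{proof}
By (\ref{basic}), $A$ is bounded on $[0,T)$. For a limit of immortal data, the inequality $Q\le CA^2$ passes to the limit at each $t<T$, so $Q$ is bounded above.

If $Q$ is bounded above, then $\int_0^T\|Lu\|_2^2<\infty$. By (\ref{elliptic}), the locally Lipschitz function $m(t)=\|u\|_\infty$ satisfies $\int_0^Tm^2<\infty$. Evaluating (\ref{flow-u}) at a maximum of $|u|$ and using Lemma \ref{pointwise}, we get $m'\le C_0(1+m^2)m$ almost everywhere. Gronwall's inequality shows that $m$ is bounded. Therefore $w$ is bounded above, and it is bounded away from zero on compact subsets of $\{a+\chi>0\}$. Interior estimates finish the proof.
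\end{proof}

\subsection{Monotonicity of the frequency}

Let $G(x,w)=\frac12w^2-\int_1^wr(x,s)\,ds$, so that $\p_wG=u$. Considering $w\ge1$ and $w\le1$ separately, we see that $-2C_0w\le2G-w^2\le2(w-u)$. Hence the functional
\[
F=2\int_\Sigma G+C_0^2+1
\]
satisfies
\[
F'=2Q,\qquad F\ge(\|w\|_2-C_0)^2+1,\qquad F\le\|w\|_2^2+C(1+\|u\|_1).
\]
Put $B=\sqrt F+4C_0+4C_0^2$. By Lemma \ref{pointwise},
\begin{equation}\label{B-norm}
\|u_+\|_2\le\|w\|_2\le B\le\|u_+\|_2+C(1+\|u\|_1)^{1/2},
\end{equation}
and, since $F\ge1$,
\begin{equation}\label{B-choice}
\int_\Sigma\frac{u^2}D\le(\|w\|_2+C_0)^2\le(\sqrt F+2C_0)^2\le B\sqrt F .
\end{equation}
We define the frequency $N$ and the growth rate $\nu$ by
\[
N=\frac Q{B^2},\qquad \nu=\frac{B'}B=\frac Q{B\sqrt F}.
\]

\begin{prop}\label{frequency}
The frequency is nondecreasing, and $\|\p_t(w/B)\|_2\le\sqrt{N'}+C_0|\nu|/B$.
\end{prop}

\begin{proof}
Using $Q=\int u\,\p_tw$, (\ref{basic}) and (\ref{B-choice}), we compute
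\[
\int_\Sigma D\Big(\p_tw-\nu\frac uD\Big)^2=\frac12Q'-2\nu Q+\nu^2\int_\Sigma\frac{u^2}D\le\frac12Q'-\nu Q=\frac12B^2N' .
\]
Both claims follow, since $D\ge1$ and $|u/D-w|\le C_0$.
\end{proof}

\section{Arbitrary initial data}\label{arbitrary}

We divide immortal solutions according to the sign of the energy $-Q/2$. From now on, constants may depend on the solution.

\subsection{Nonnegative energy}

\begin{prop}\label{stationary}
An immortal solution of (\ref{flow}) with $Q\le0$ for all time satisfies (III).
\end{prop}

\begin{proof}
Let $\Pi$ be the $L^2$ projection onto $\ker L$. As in \cite{FHP2}, consider the map $S(\psi)=\Pi\,\Phi(\psi)$ of $\ker L$ to itself, which is the gradient of a convex function. The function $\Phi$ is $1$-Lipschitz, $|\Phi(v)-v_+|\le\sqrt a$, and $\Phi'(v)\ge ca$ for $v$ in a bounded set. Using (\ref{elliptic}), we find
\[
\langle S\psi,\psi\rangle\ge c\|\psi\|_2^2-C\|\psi\|_2,
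\]
and on bounded subsets of the finite dimensional space $\ker L$,
\[
\langle S\psi-S\psi',\psi-\psi'\rangle\ge c\int_\Sigma a(\psi-\psi')^2\ge c'\|\psi-\psi'\|_2^2 .
\]
So $S$ is a bijection with locally Lipschitz inverse. The projection $\Pi w$ is constant in time, and we set $\psi=S^{-1}(\Pi w)$.

Let $-\sigma$ be the largest negative eigenvalue of $L$. Then $-Q\le\sigma^{-1}\|Lu\|_2^2\le Q'/(2\sigma)$, and therefore
\[
2\int_t^\infty\|Lu\|_2^2\le-Q(t)\le Ce^{-2\sigma t}.
\]
Given $t\ge1$, choose $s\in[t-1,t]$ with $\|Lu(s)\|_2\le Ce^{-\sigma t}$. At time $s$ we have $\|u-\Pi u\|_\infty\le Ce^{-\sigma t}$, so $S(\Pi u)-S\psi=\Pi(\Phi(\Pi u)-\Phi(u))$ is $O(e^{-\sigma t})$. It follows that $\|u(s)-\psi\|_\infty<\delta:=Ce^{-\sigma t}$.

To carry this bound to time $t$, choose a smooth $h\ge1$ with $Lh<0$ on a neighborhood of $R$. This is possible because $R$ is finite and $\kappa=0$ on $R$. We claim that, for a fixed large $\Lambda$ and all large $t$,
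\[
|u(t')-\psi|<\delta e^{\Lambda(t'-s)}h\qquad\text{for }s\le t'\le t .
\]
The right side is at most $1$ for large $t$. At a first point of equality, (\ref{flow-u}) gives $\Lambda h\le D\,Lh$. This is impossible near $R$. Away from $R$, the bound $|u-\psi|\le1$ controls $D$, so it is impossible for large $\Lambda$.

Thus $u\to\psi$ and $w\to\Phi(\psi)$ uniformly at the rate $e^{-\sigma t}$. In particular $\mu=0$. On $R$ we have $u=w>0$, so $\psi\ge0$ there. The function $\Phi(\psi)$ vanishes only on $R\cap\{\psi=0\}$. Elsewhere, interior estimates give smooth convergence to a stationary solution.
\end{proof}

\subsection{Negative energy}

\begin{prop}\label{growth}
Let $w$ be an immortal solution of (\ref{modified}) with $Q(t_0)>0$ for some $t_0$. Then $\mu=\lim t^{-1}\log\int_\Sigma w$ exists and $N(t_0)\le\mu\le\eta$. Every sequence $t_j\to\infty$ has a subsequence along which $w/\|w\|_2\to U_+$ uniformly, and locally smoothly on $\{U>0\}$, for a profile $U$ of rate $\mu$. We have $\mu=\eta$ if and only if $u>0$ on $\Sigma$ at some time.
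\end{prop}

\begin{proof}
Since $A\le\|w\|_2\le B$, Proposition \ref{energy-bound} shows that $N$ is bounded. So $N$ increases to a limit, which we call $\mu$. For $t\ge t_0$ we have $0<N(t_0)\le N\le\nu\le N+C/B$. Hence $B\to\infty$, $\nu\to\mu$ and $t^{-1}\log B\to\mu$. Also $N(t_0)B^2\le Q\le CA^2$, so $\int_\Sigma w$ is comparable to $B$, and $\mu$ is the limit in the statement.

Set $v=u/B$ and $\cM v=Lv-\mu v_+$. Proposition \ref{frequency}, Lemma \ref{pointwise} and (\ref{elliptic}) give
\begin{equation}\label{defect}
\|\cM v\|_2\le\sqrt{N'}+(\mu-N)+\frac CB,\qquad \|v\|_{H^2}\le C(1+\|\cM v\|_2).
\end{equation}
In particular $\int_{t-1}^t\|\cM v\|_2^2\to0$. We can therefore choose $s_j<t_j$ with $t_j-s_j\to0$ and $\|\cM v(s_j)\|_2\to0$. Along a subsequence, $v(s_j)$ converges uniformly and weakly in $H^2$ to a solution $U$ of $LU=\mu U_+$. By (\ref{B-norm}), $\|U_+\|_2=1$. So $U$ is a profile and $\mu\le\eta$. If $\mu=\eta$, then $U=q_1$ and $u(s_j)>0$ for large $j$. Conversely, if $u$ becomes positive then it stays positive, so $U\ge0$ and $\mu=\eta$.

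\smallskip
It remains to pass from $s_j$ to $t_j$. Let $v_j=u/B(s_j)$ on $\Sigma\times[s_j,t_j]$. Then $\p_tv_j=D\,Lv_j$ and $\int_{s_j}^{t_j}\|v_j\|_{H^2}^2\le C$. Fix $\epsilon\in(0,1)$. For large $j$, we have $D\le2$ wherever $v_j\ge\epsilon$.

\emph{Upper bound.} Choose a smooth $\phi$ with $U_++\epsilon\le\phi\le U_++2\epsilon$, and let $\Lambda>2\sup|L\phi|+2\sup|\kappa|$. For large $j$, we have $v_j(s_j)<\phi$ and $\Lambda(t_j-s_j)\le\epsilon$. At a first point where $v_j=\phi+\Lambda(t-s_j)$, we would get $\Lambda\le D\,Lv_j\le2\sup|L\phi|+2\sup|\kappa|$. Hence $v_j\le U_++3\epsilon$.

\emph{Lower bound.} Let $\{|z|\le2\ell\}$ be a coordinate disc on which $U>h$, for a constant $h>4\epsilon$. We have no uniform lower bound for $v_j$, so we look for a circle on which it stays positive. Let $\theta$ be smooth and nondecreasing, with $\theta(s)=0$ for $s\le\epsilon$ and $\theta(s)=s$ for $s\ge2\epsilon$. Put $Y=\theta(v_j)$. Integration by parts and the upper bound give
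\[
\int_{\{v_j>0\}}|\nabla v_j|^4=-\int_\Sigma(v_j)_+\,{\rm div}(|\nabla v_j|^2\nabla v_j)\le C\int_{\{v_j>0\}}|\nabla v_j|^2|\nabla^2v_j| ,
\]
so the left side is at most $C\|v_j\|_{H^2}^2$. Consequently
\[
\|\nabla Y(s_j)\|_2^2+\int_{s_j}^{t_j}\big(\|\p_tY\|_2^2+\|Y\|_{H^2}^2\big)\le C
\]
with $C$ independent of $j$. By Fubini's theorem, there is a circle $\Gamma=\{|z|=\ell_j\}$ with $\ell\le\ell_j\le2\ell$ such that
\[
\int_\Gamma Y'(s_j)^2+\int_{s_j}^{t_j}\!\!\int_\Gamma\big((\p_tY)^2+(Y'')^2\big)\le C,
\]
where primes denote angular derivatives. Since $\frac d{dt}\int_\Gamma(Y')^2=-2\int_\Gamma Y''\p_tY$, the functions $Y(t)$ are bounded in $H^1(\Gamma)$. Also $\|Y(t)-Y(s_j)\|_{L^2(\Gamma)}\le C(t_j-s_j)^{1/2}$. By interpolation, $Y(t)-Y(s_j)\to0$ uniformly on $\Gamma\times[s_j,t_j]$. So for large $j$ we have $v_j\ge h-\epsilon$ on the parabolic boundary of $\{|z|\le\ell_j\}\times[s_j,t_j]$. By the maximum principle, the same holds inside.

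Covering $\{U\ge5\epsilon\}$ by finitely many small discs and letting $\epsilon\to0$, we conclude that $v_j(t_j)_+\to U_+$ uniformly. Since $B(t_j)/B(s_j)\to1$, both $w/B$ and $w/\|w\|_2$ converge uniformly to $U_+$ along $t_j$.

\smallskip
We have shown that the curve $w/B$ is precompact in $C^0$. By Proposition \ref{frequency}, its $L^2$ length on $[t_j-1,t_j]$ tends to zero. So $w/B\to U_+$ uniformly on $\Sigma\times[t_j-1,t_j]$. Over a compact subset of $\{U>0\}$, the function $u/B(t_j)$ then lies between positive constants on this time interval, and $D$ is a smooth function of $x$ and $u/B(t_j)$ with uniform bounds. Interior estimates give smooth convergence.
\end{proof}

\subsection{Uniqueness of the profile}

The next proof combines the \L{}ojasiewicz-Simon method \cite{Simon} with the principle, as in Hale-Raugel \cite{HR}, that one degenerate direction does not obstruct convergence.

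\begin{prop}\label{unique}
In Proposition \ref{growth}, suppose that $\mu<\eta$. Then $\ind L\ge2$. If $\ind L\le3$, then $U$ does not depend on the sequence $t_j$.
\end{prop}

\begin{proof}
Let $U$ be a limit profile, let $L_U=L-\mu\mathbf 1_{\{U>0\}}$, and let $K=\ker L_U$. Since $U\in K$ changes sign, the top eigenvalue of $L_U$ is positive. The form $Q$ is positive definite on the sum of the top eigenspace and $K$. Indeed, a function in this sum with $Q\le0$ lies in $K$ and vanishes on $\{U>0\}$, so it is zero by unique continuation. Hence $1\le\dim K\le\ind L-1$.

Now let $\ind L\le3$, and let $\Pi_K$ be the projection onto $K$. If $\xi$ and $\xi'$ are within $\delta$ of $U$ in $C^0$, then
\[
\|\cM\xi-\cM\xi'-L_U(\xi-\xi')\|_2\le\mu\,|\{|U|\le\delta\}|^{1/2}\,\|\xi-\xi'\|_\infty .
\]
Since $\{U=0\}$ has measure zero, for $\xi,\xi'$ near $U$ in $H^2$ we obtain
\begin{equation}\label{injective}
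\|\xi-\xi'\|_{H^2}\le C\big(\|\cM\xi-\cM\xi'\|_2+\|\Pi_K(\xi-\xi')\|_2\big).
\end{equation}
As $\cM$ is positively homogeneous, $\Pi_K$ sends distinct profiles of rate $\mu$ near $U$ to distinct rays of $K$.

The set of limit profiles is compact and connected, because $U\mapsto U_+$ identifies it with the $\omega$-limit set of the curve $w/B$. Suppose it is not a point. Then it contains an arbitrarily small nontrivial continuum through $U$. So $\dim K=2$, and the corresponding rays fill a sector. Choose $U^*$ in this continuum with $\Pi_KU^*$ in the interior of the sector. Every $\xi$ near $U^*$ then has the same projection as some zero $\xi'$ of $\cM$ near $U$. The functional
\[
\cE(\xi)=\int_\Sigma\xi\,\cM\xi=Q(\xi)-\mu\|\xi_+\|_2^2
\]
is $C^{1,1}$ on $H^1$ and vanishes at $\xi'$ together with its derivative. By (\ref{injective}),
\begin{equation}\label{loj}
|\cE(\xi)|\le C\|\cM\xi\|_2^2 .
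\end{equation}
For a small $\delta>0$, this holds for all $\xi$ with $\|\xi_+-U^*_+\|_2\le\delta$. Indeed, if $\|\cM\xi\|_2\le\delta$, then $\xi$ is near $U^*$ by (\ref{elliptic}) and compactness. Otherwise (\ref{loj}) follows from $\|\xi\|_2\le C(1+\|\cM\xi\|_2)$.

At large times with $\|v_+-U^*_+\|_2\le\delta$, the estimates (\ref{B-norm}), (\ref{defect}) and (\ref{loj}) give
\[
\mu-N=-\cE(v)+\mu(1-\|v_+\|_2^2)\le C\big(N'+(\mu-N)^2+B^{-1/2}\big).
\]
So $Z=\mu-N+B^{-1/2}$ satisfies $Z\le-CZ'$ at such times, and by Proposition \ref{frequency},
\[
\|\p_t(w/B)\|_2\le C\sqrt{-Z'}\le-C(\sqrt Z)' .
\]
Recall that $Z\to0$ and $w/B-v_+\to0$. Starting from a late time at which $w/B$ is very close to $U_+^*$, the curve therefore never leaves this neighborhood, and it has finite length. So it converges, a contradiction.
\end{proof}

\subsection{Collapsing}

\begin{proof}[Proof of Theorem \ref{classification}]
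By Propositions \ref{stationary}, \ref{growth} and \ref{unique} and by (F3), only the rate in (I) and the Gromov-Hausdorff limit in (II) remain. Put $\varrho=w/\|w\|_2$, so that
\begin{equation}\label{normalized}
\tilde\omega=\varrho^2\ho+\|w\|_2^{-1}\varrho\,\omega' .
\end{equation}

In case (I), (F3) shows that $\p_tw-Lw=-L(a/w)$ is $O(e^{-\eta t})$ in every Sobolev norm. Duhamel's formula gives $w=ce^{\eta t}q_1+O(e^{\eta_2t})$ in every $C^k$, and $c>0$ by (F3). Since $\eta_2\ge0$, the stated rate follows from (\ref{normalized}). To see that it is sharp, let $Lq_2=\eta_2q_2$ with $q_2\ne0$. Choose initial data with $u\ge1$ and $\int wq_2>\int a|q_2|$, for instance a suitable combination of $q_1$ and $q_2$. Then $w\ge1$ for all time, and
\[
\Big|\frac d{dt}\Big(e^{-\eta_2t}\int_\Sigma wq_2\Big)\Big|\le\eta_2e^{-\eta_2t}\int_\Sigma a|q_2| .
\]
Hence $\int(\varrho-q_1)q_2\ge c'e^{-(\eta-\eta_2)t}$ with $c'>0$.

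In case (II), $p$ is a Riemannian submersion onto $(\Sigma,\varrho^2\ho)$ whose fibers have diameter tending to zero. It suffices to show that the distance $d_j$ of $\varrho(t_j)^2\ho$ converges uniformly to the pseudodistance $d_U$ of $U_+^2\ho$. These functions are uniformly Lipschitz, and clearly $\limsup d_j\le d_U$.

Each component $O$ of $\{U<0\}$ satisfies $Q(U\mathbf 1_O)=0$. By the min-max principle there are finitely many, say $O_1,\dots,O_n$. By the strong maximum principle and unique continuation, $\{U\le0\}=\bigcup\overline{O_i}$. Each $\overline{O_i}$ has $d_U$-diameter zero, so its closed $\delta$-neighborhood for $\ho$ has $d_U$-diameter at most $C\delta$. Outside these neighborhoods, $\varrho(t_j)\ge(1-\delta)U_+$ for large $j$. Replacing a path, between its first and last visits to each neighborhood, by a $d_U$-short one gives $d_U\le(1-\delta)^{-1}d_j+Cn\delta$. Thus $d_j\to d_U$.
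\end{proof}

\subsection{The threshold}

\begin{proof}[Proof of Theorem \ref{threshold}]
(a) Let $w_0$ and $w_1$ be the two solutions. Their difference $y=w_1-w_0$ solves the linear parabolic equation $\p_ty=L\big((1+\frac a{w_0w_1})y\big)$, so $y\ge0$. By (F1), $w_1$ is immortal. Moreover
\[
\frac d{dt}\int_\Sigma yq_1=\eta\int_\Sigma\Big(1+\frac a{w_0w_1}\Big)yq_1\ge\eta\int_\Sigma yq_1 .
\]
Hence $\int w_1q_1\ge ce^{\eta t}$ with $c>0$, and $w_1$ falls under case (I).

(b) Let $s_*$ be the infimum of those $s$ for which $f_0+s$ is immortal. It is finite by (F2) and (F3). By (a), the flow collapses for $s>s_*$, and $s_*$ is a nonincreasing function of $f_0$. Since $s_*(f_0+c)=s_*(f_0)-c$, the Lipschitz bound follows.

By Theorem \ref{classification}, Proposition \ref{growth} and (F3), a solution collapses if and only if $u>0$ at some time. This is an open condition on $s$, so it fails at $s_*$. If the solution with $s=s_*$ is not immortal, then Proposition \ref{limit} with $\chi=0$ shows that $\omega_f$ has a smooth limit over $\Sigma\setminus R$ at the singular time.

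Finally, the collapsing data form the $C^0$ open set $\{s_*<0\}$. The immortal data lie in $\{s_*\le0\}$, whose interior is $\{s_*<0\}$.
\end{proof}

\begin{rmk}
By (a), every stationary solution lies on the threshold and is unstable within its conformally balanced class. Indeed, for small $\epsilon>0$ the data $e^f+\epsilon q_1$ collapse and the data $e^f-\epsilon q_1$ become singular, and both have the same vector $V$ as $e^f$.
\end{rmk}

\begin{proof}[Proof of Corollary \ref{criterion}]
The inequality $u\ge\underline u$ is preserved, and $\Phi(\underline u)$ is smooth and positive. By (F1), the given solution and the one starting at $\Phi(\underline u)$ are both immortal. Either $u\equiv\underline u$ for all time, or Theorem \ref{threshold}(a) applies at some time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{indexone}]
Case (II) is excluded because $\ind L=1$. In case (III), $\psi$ is a linear combination of $\alpha,\beta,\gamma$, and it is nonzero because $V\ne V_0$. Since $\psi\ge0$ on $R$, the set $\{\psi<0\}$ is an unramified cover of an open hemisphere, so it has $g-1\ge2$ components (compare \cite{FHP2}). Then $\psi$ is a second eigenfunction with at least three nodal domains, contradicting Courant's theorem.
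\end{proof}

\section{Partially collapsing solutions}\label{partial}

To prove Theorem \ref{example}, we look for a threshold solution with $Q>0$. By Proposition \ref{limit}, the only obstacle is a singularity at $R$. We avoid it by finding a surface on which all the relevant profiles are positive on $R$.

\subsection{A family of genus three curves}

For large $\rho$, let $\Sigma_\rho$ be the hyperelliptic curve $y^2=1-(z/\rho)^8$, with $\varphi=z$. This is a vanishing spinorial pair with $\vartheta=dz/y$, and $R=\{z^8=\rho^8\}$. In this subsection and the next we use the metric
\[
g_\rho=\frac{(1+|z|^2)^2}{|1-(z/\rho)^8|}\,|dz|^2,
\]
which is a constant multiple of $\ho$. For some $c_\rho>0$,
\[
P:=c_\rho L=\Delta_{g_\rho}+W,\qquad 0\le W=\frac{8\,|1-(z/\rho)^8|}{(1+|z|^2)^4}\le\frac8{(1+|z|^2)^4}+\frac8{\rho^8}.
\]
The function $\psi=(|z|^2-1)/(|z|^2+1)$ satisfies $P\psi=0$ and is positive on $R$.

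Let $p_\pm$ be the two points over $z=0$. They are exchanged by the hyperelliptic involution, which is an isometry. Let $d$ be the distance from $p_+$. Following a ray, we find that on $R$
\begin{equation}\label{near}
d\le\int_0^1\frac{\rho(1+\rho^2s^2)}{\sqrt{1-s^8}}\,ds\le\rho^3\int_0^1\frac{s^2\,ds}{\sqrt{1-s^6}}+C\rho=\frac\pi6\rho^3+C\rho\le0.53\,\rho^3 .
\end{equation}
Every path from $p_+$ to $p_-$ meets $\{|z|=\rho\}$, so
\begin{equation}\label{far}
d(p_-)\ge2\rho^3\int_0^1\frac{s^2\,ds}{\sqrt{1+s^8}}\ge2\rho^3\int_0^1s^2\Big(1-\frac{s^8}2\Big)ds=\frac{19}{33}\rho^3\ge0.57\,\rho^3 .
\end{equation}

As $\rho\to\infty$, the surface converges smoothly near each of $p_\pm$ to Enneper's surface $E=(\C,(1+|z|^2)^2|dz|^2)$, on which $W=8(1+|z|^2)^{-4}$. Let
\[
\tau^2=\sup_{0\ne\xi\in H^1(E)}\frac{\int_E(W\xi^2-|\nabla\xi|^2)}{\int_E\xi^2}.
\]
The supremum is positive, because the compactly supported function $\psi_-$ has quotient zero and does not solve $P\xi=0$. We take $\tau>0$.

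\begin{lem}\label{liouville}
Let $U\not\equiv0$ solve $PU=\lambda U_+$ on $E$, with $\lambda\ge\tau^2$ and $U_+\in L^2(E)$. Then $U>0$ and $\lambda=\tau^2$.
\end{lem}

\begin{proof}
If $U\le0$, then $PU=0$, and $U<0$ by the strong maximum principle. This gives $\int(W\xi^2-|\nabla\xi|^2)=-\int U^2|\nabla(\xi/U)|^2\le0$ for compactly supported $\xi$, contradicting $\tau>0$. So $U_+\not\equiv0$. Testing the equation against $U_+$ times cutoff functions shows that $U_+\in H^1(E)$ has quotient $\lambda$. Hence $\lambda=\tau^2$, and $U_+$ is a nonnegative maximizer, which must be positive.
\end{proof}

\subsection{Positivity at the ramification points}

\begin{prop}\label{positive}
There is $\lambda_0\in(0,\tau^2)$ such that, for all large $\rho$, every solution of $PU=\lambda U_+$ on $\Sigma_\rho$ with $\lambda\ge\lambda_0$ and $U_+\not\equiv0$ is positive on $R$.
\end{prop}

\begin{proof}
Otherwise there is a sequence of such solutions with $\rho\to\infty$, $\liminf\lambda\ge\tau^2$, and $U\le0$ at a point of $R$. We omit the index and pass to subsequences freely. By the strong maximum principle, $U$ changes sign. Testing against $U_+$ gives $\lambda\le\sup W$, so we may assume that $\lambda$ converges.

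Fix $r_0\ge2$ such that $W\le0.01\,\tau^2$ on $\{|z|\ge r_0\}$ for large $\rho$. Let $K_\pm\ni p_\pm$ be the two components of $\{|z|\le r_0\}$. We use two estimates. First, $\frac35\le\psi\le1$ on $\{|z|\ge r_0\}$, and ${\rm div}(\psi^2\nabla(U/\psi))=0$ on the part of this set where $U<0$. By the maximum principle,
\begin{equation}\label{negative}
\sup_{\Sigma_\rho}U_-\le2\sup_{K_+\cup K_-}U_- .
\end{equation}
Second, for Lipschitz $\phi$ we have Agmon's identity \cite{Agmon}
\[
\int|\nabla(e^\phi U_+)|^2+\int(\lambda-W-|\nabla\phi|^2)\,e^{2\phi}U_+^2=0,
\]
obtained by testing against $e^{2\phi}U_+$. If $|\nabla\phi|\le0.99\,\tau$, then $\lambda-W-|\nabla\phi|^2\ge0.005\,\tau^2$ outside $K_+\cup K_-$. Hence
\begin{equation}\label{agmon}
\int_{\Sigma_\rho}e^{2\phi}U_+^2\le C\int_{K_+\cup K_-}e^{2\phi}U_+^2 .
\end{equation}
In particular $U\not\equiv0$ on $K_+\cup K_-$. After scaling, and exchanging the sheets if necessary, we may assume that
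\[
\sup_{K_+}|U|=1,\qquad m:=\sup_{K_-}|U|\le1 .
\]

\emph{Step 1: $U$ is positive near $p_+$.} By (\ref{negative}), by (\ref{agmon}) with $\phi=0$, and by elliptic estimates, $U$ converges near $p_+$ in $C^2_{\rm loc}(E)$ to a function as in Lemma \ref{liouville}. So the limit is positive and $\lambda\to\tau^2$. In particular $U>0$ on $K_+$. By (\ref{negative}), $U$ is negative somewhere in $K_-$, and $U_-\le2m$ everywhere.

\emph{Step 2: $m\le e^{-0.56\,\tau\rho^3}$ for large $\rho$.} Suppose not, and take $\phi=\min(0.99\,\tau d,\,-\log m)$. The right side of (\ref{agmon}) is bounded. By (\ref{far}), $e^\phi=1/m$ on the ball of radius $0.004\,\rho^3$ about $p_-$. Since $U_-/m\le2$, the functions $U/m$ converge near $p_-$ to a function as in Lemma \ref{liouville}. Then $U>0$ on $K_-$, contradicting Step 1.

\emph{Step 3: a lower barrier.} On $\{|z|\ge r_0\}$, let $Y=U+4m\psi$. Then $Y\ge U_+$, and so
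\[
\Delta Y=\lambda U_+-WY\le\lambda Y .
\]
Let $\mathcal A=\{d_0\le d\le0.55\,\rho^3\}$, with $d_0$ large and independent of $\rho$. For large $\rho$, this set contains $R$ and is disjoint from $K_\pm$.

Consider the last segment of length $d_0/2$ of a minimizing geodesic from $p_+$ to a point of $\mathcal A$. It stays at distance at least $d_0/2$ from both $p_\pm$. So along it the curvature $-W/2$ is at least $-\epsilon^2$, where $\epsilon$ is as small as we like if $d_0$ and $\rho$ are large. Laplacian comparison along this segment gives, in the barrier sense on $\mathcal A$,
\[
\Delta d\le\epsilon\coth(\epsilon d_0/2)\le\epsilon+2/d_0\le0.01\,\tau .
\]
Put $\tau'=1.01\,\tau$ and $h=e^{-\tau'd}-e^{-0.55\,\tau'\rho^3}$. In the same sense,
\[
\Delta h\ge\tau'(\tau'-0.01\,\tau)e^{-\tau'd}=1.01\,\tau^2e^{-\tau'd}\ge\lambda h\qquad\text{on }\mathcal A .
\]
By Step 1, $Y\ge c$ on $\{d=d_0\}$ with $c>0$ independent of $\rho$. On the outer boundary, $Y\ge0=h$. The maximum principle gives $Y\ge ch$ on $\mathcal A$. By (\ref{near}) and Step 2, on $R$ we have
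\[
U\ge ch-4m\ge\frac c2\,e^{-0.54\,\tau\rho^3}-4e^{-0.56\,\tau\rho^3}>0
\]
for large $\rho$. This is a contradiction.
\end{proof}

\subsection{Construction of the solution}

\begin{proof}[Proof of Theorem \ref{example}]
Choose a nonnegative $\xi\in C_c^\infty(E)$ with quotient greater than $\lambda_0$. Fix a large $\rho$, and put $\Sigma=\Sigma_\rho$ and $\mu_0=\lambda_0/c_\rho$. The copies $\xi_1,\xi_2$ of $\xi$ near $p_\pm$ have disjoint supports and satisfy $Q(\xi_i)>\mu_0\|\xi_i\|_2^2$.

The profiles of rate at least $\mu_0$ form a compact set, and by Proposition \ref{positive} they are positive on $R$. So we can choose $\chi$, equal to $1$ on $R$, such that all these profiles are bounded below by some $c_0>0$ on the support of $\chi$. We run the modified flow (\ref{modified}) with this $\chi$. Since $a+\chi>0$, the map $w\mapsto u$ is a diffeomorphism of $(0,\infty)$ onto $\rr$ at every point. We may thus prescribe the initial data
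\[
u^s(\cdot,0)=M(\xi_1\cos s-\xi_2\sin s),\qquad 0\le s\le\pi/2 .
\]
By (\ref{B-norm}), $B(0)\le\|u^s(\cdot,0)\|_2+CM^{1/2}$. So for large $M$ we have $N(0)\ge\mu_0$ for every $s$.

Let $\mathcal S$ be the set of $s$ such that $u^s>0$ on $\Sigma$ at some time. It is open in $[0,\pi/2]$. It contains $0$ by the strong maximum principle, and it does not contain $\pi/2$ because $u\le0$ is preserved. For $s\in\mathcal S$ the solution is immortal: a positive lower bound for $u$ is preserved, so $w$ is bounded away from zero, $D$ is bounded, and $u$ grows at most exponentially.

Let $w$ be the solution for the smallest $s\notin\mathcal S$. Its initial value is a smooth limit of immortal data, so it is immortal by Proposition \ref{limit}. By Proposition \ref{growth}, its rate satisfies $\mu_0\le\mu<\eta$, and for all large $t$ we have
\[
w\ge\tfrac12c_0\|w\|_2\ge1\qquad\text{on the support of }\chi .
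\]
Thus $\chi b(w)\equiv0$ from some time on. From that time, $w$ is a smooth immortal solution of (\ref{flow}), and it falls under case (II).

Case (I) occurs by (F3), and the stationary solution $u=\psi$ of \cite{FHP2} gives case (III). Finally, a connected unramified cover of $\Sigma$ of degree $n$ is a vanishing spinorial pair of genus $2n+1$. Normalizing its area multiplies $L$, $a$ and $\eta$ by $n$. If $w$ solves (\ref{flow}) on $\Sigma$, then the pullback of $\sqrt n\,w(\cdot,nt)$ solves (\ref{flow}) on the cover and falls under the same case.
\end{proof}

\section{Further directions}\label{further}

When $\ind L\ge4$, we have proved convergence in case (II) only along subsequences, although the rate $\mu$ is unique. The nonlinearity in (\ref{profile}) is not analytic, so the \L{}ojasiewicz-Simon inequality does not apply directly. We also do not know whether case (II) occurs on every pair with $\ind L\ge2$.

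We have not described the shape of finite time singularities. By Proposition \ref{limit}, either they are confined to the fibers over $R$ or the energy tends to $-\infty$. The first kind does occur: in the setting of Corollary \ref{indexone}, take the threshold solution for any $f_0$ with $V\notin\rr V_0$. Since $u$ stays bounded at such a singularity, it is natural to ask whether the flow can be continued through it.

\end{document}
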